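\documentclass{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{cryptoagain}{Theorem~\ref{thm:crypto}}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}
\newtheorem{example}{Example}

\newcommand{\pats}{\textsc{Pats}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\ZPP}{\mathbf{ZPP}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Binary pattern tile set synthesis is hard to approximate\\ within a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary pattern tile set synthesis (2-\pats) asks for the fewest tile types with which a given black and white rectangle can be grown from an L-shaped seed. Kari, Kopecki, Meunier, Patitz, and Seki showed, with about a year of processor time, that this problem is $\NP$-hard. Their proof excludes approximation ratios below $14/13$. We raise this constant to a power of the input size: for some $\delta>0$, approximating 2-\pats{} on patterns of $N$ pixels within a factor $N^{\delta}$ is $\NP$-hard under randomized reductions, and is impossible in polynomial time unless $\NP=\ZPP$.

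The proof uses no computer search. It bounds the information that glues can carry, and so applies to all tile sets below a given size at once. We also show that, if one-way functions exist, then no ratio $N^{1-\varepsilon}$ is achievable. That exponent is optimal, since the ratio $N$ is trivial.
\end{abstract}

\section{Introduction}

In algorithmic self-assembly, a designer chooses a few kinds of molecular building blocks and leaves the construction to their local interactions. DNA tiles have been made to grow in this way into periodic lattices~\cite{WLWS} and Sierpinski triangles~\cite{RPW}. The usual mathematical description of such growth is Winfree's abstract Tile Assembly Model (aTAM)~\cite{Winfree}, where square tiles stick to a growing assembly according to the glues on their sides. Each tile type must be designed and synthesized separately, which makes the number of types a basic measure of cost.

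Ma and Lombardi~\cite{ML} proposed to minimize this number when the target is a colored rectangle. Their problem is called pattern self-assembly tile set synthesis (\pats), or $k$-\pats{} when at most $k$ colors are allowed. Exact and heuristic search methods were developed in~\cite{GO,GLCO}. Czeizler and Popa~\cite{CP} proved that \pats{} is $\NP$-hard, and the number of colors was then brought down to $60$~\cite{Seki}, $29$~\cite{JKS29}, and $11$~\cite{JKS11}. Kari, Kopecki, Meunier, Patitz, and Seki~\cite{KKMPS} reached two colors with a computer-assisted proof. Seki and Winslow~\cite{SW} later studied patterns of fixed height, for which $k$-\pats{} can be solved in linear time.

Much less is known about approximation. Unless $\mathbf P=\NP$, the reduction in~\cite{JKS29} excludes ratios below $47/46$ for 29 colors. The one in~\cite{KKMPS}, which separates 13 tile types from 14, excludes ratios below $14/13$ for two colors (see the discussion in~\cite{JKS11}). We know of no stronger bound, even for an unlimited number of colors. In particular, these results leave room for an efficient algorithm that always comes within ten percent of the optimum.

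\subsection{Main result}

Write $\opt(P)$ for the least number of tile types that self-assemble the pattern $P$, and $N$ for the number of pixels of $P$. Precise definitions are given in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
There is a constant $\delta>0$ such that approximating $2$-\pats{} within a factor $N^\delta$ is $\NP$-hard under randomized reductions. More precisely, for every language in $\NP$, a randomized polynomial-time algorithm maps each input to a binary pattern $P$ and an integer $k$ such that
\begin{itemize}
\item for inputs in the language, $\opt(P)\le k$ always holds;
\item for all other inputs, $\opt(P)>N^\delta k$ holds with probability at least $3/4$.
\end{itemize}
Hence $2$-\pats{} has no polynomial-time $N^\delta$-approximation unless $\NP=\ZPP$.
\end{theorem}

This rules out every constant and every polylogarithmic ratio, for any number of colors from two upward. The constant $\delta$ is small, and we have not optimized it. Unlike the reduction of~\cite{KKMPS}, ours is randomized; under the assumption $\mathbf P\ne\NP$ alone, we do not improve on $14/13$.

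Giving each pixel its own tile type achieves the ratio $N$. A short second argument shows that, under a stronger hypothesis, this is essentially the best one can do.

\begin{theorem}\label{thm:crypto}
If one-way functions exist, then for no $\varepsilon>0$ does $2$-\pats{} have a polynomial-time $N^{1-\varepsilon}$-approximation.
\end{theorem}

\subsection{Overview of our proof technique}

The proofs in~\cite{Seki,JKS29,JKS11,KKMPS} place in the pattern a gadget that only one tile set of the permitted size can assemble. Such a gadget says nothing about larger tile sets, and we must handle sets that are polynomially larger than the intended one. We rely instead on two features that all tile sets share: with $m$ tile types a glue carries at most $\log m$ bits, and information travels only north and east. A strip of height $h$, read from west to east, thus behaves like a machine that has $h\log m$ bits of memory and receives $\log m$ bits per column from the seed.

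We reduce from \textsc{Vertex Cover}. Every vertex of the graph receives a random polynomial. A column of our pattern belongs to an edge. At its bottom it shows a \emph{question}, which contains a random secret encrypted once for each endpoint, and at its top it shows the secret. Either of the two polynomials suffices for decryption. Many such columns form a \emph{block}, and we prove the following for suitable integers $k\ll m$.

\begin{description}
\item[Property 1.] If the graph has a small vertex cover, then one set of at most $k$ tile types assembles every sequence of blocks.
\item[Property 2.] If every small set of vertices misses many edges, then any fixed set of at most $m$ tile types assembles a random block with probability at most $1/2$.
\end{description}

Placing enough independent blocks side by side then defeats all sets of at most $m$ tile types.

For Property~1, the rows in the middle of the strip remember the polynomials of the cover. For Property~2, the difficulty is that the seed is free and could simply supply the secrets. This is the reason for putting the questions \emph{below} the memory. There they cannot benefit from what is remembered, so they look random and consume almost all the capacity of the seed. What remains is too little to pay for the edges that the memory cannot decrypt.

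The idea of encrypting shares of a secret under random keys, so that a short description which recovers the secret yields a small solution of a covering problem, is due to Hirahara~\cite{Hirahara}, who used it for learning programs and for partial circuit minimization. In our setting the tile set is far larger than the keys, and the scarce resource is the capacity of cuts through the assembly. We also use the decomposition of a large set into fixed and dense coordinates from~\cite{GLMWZ,CDGS}, and the collision argument behind the leftover hash lemma~\cite{HILL}; the versions we need are proved below. Counting tile sets is a familiar way to bound the tile complexity of random patterns; see~\cite{DPST} for the aTAM. Theorem~\ref{thm:crypto} adapts the standard pseudorandomness argument for circuit minimization~\cite{RR,KC}.

The reduction is in Section~\ref{sec:reduction}, Property~2 is proved in Section~\ref{sec:counting}, and Theorem~\ref{thm:crypto} in Section~\ref{sec:crypto}.

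\section{Preliminaries}\label{sec:prelim}

We recall the model, give two general tools for bounding $\opt(P)$, and state the version of \textsc{Vertex Cover} from which we reduce.

\subsection{Pattern assembly}

Let $[n]=\{0,\dots,n-1\}$. Logarithms are binary. A \emph{binary pattern} of width $w$ and height $h$ is a map $P\colon[w]\times[h]\to\{0,1\}$, where $0$ is white and $1$ is black. A \emph{tile type} consists of a color and four \emph{glues}, one each for its north, west, south, and east side. A tile set is \emph{directed} if no two of its types have both the same west glue and the same south glue.

A \emph{rectilinear tile assembly system} (RTAS) consists of a tile set $T$ and an L-shaped seed. The seed presents an arbitrary sequence $M$ of $h$ glues along the west side of the rectangle, and an arbitrary sequence $Z$ of $w$ glues along its south side. A tile attaches at an empty position once the west and south neighbors are present, provided it matches both of their glues. As in~\cite{KKMPS}, the size of the system is $|T|$; the seed is not counted.

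A \emph{filling} from $(M,Z)$ places a tile of $T$ at every position so that abutting glues agree, the west side reads $M$, and the south side reads $Z$. If its colors form $P$, we say that $T$ \emph{paints} $P$ from $(M,Z)$. We say that $T$ paints $P$ if it does so from some pair. For directed $T$, painting $P$ from $(M,Z)$ is the same as uniquely self-assembling $P$ from the corresponding seed. We use two facts throughout.
\begin{itemize}
\item For directed $T$ there is at most one filling from $(M,Z)$, by induction on $x+y$ over the positions $(x,y)$. So $(M,Z)$ determines the pattern and the glues on its east side.
\item The restriction of a filling to a subrectangle is a filling from the west and south glues of that subrectangle.
\end{itemize}

\subsection{The \pats{} problem}

\begin{prob}[2-\pats]\ \\
\textsc{Given:} a binary pattern $P$;\\
\textsc{Output:} a smallest directed RTAS that uniquely self-assembles $P$.
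\end{prob}

The size of this system is $\opt(P)$. Allowing systems that are not directed would not lower it~\cite{GO}. A \emph{$\rho$-approximation} outputs a system for $P$ of size at most $\rho\cdot\opt(P)$.

For lower bounds, let $\cS_m$ be the family of nonempty directed tile sets that have at most $m$ types, colors in $\{0,1\}$, and all glues in $[m]$.

\begin{lemma}\label{lem:normal}
We have $|\cS_m|\le(2m^4)^m$. If $\opt(P)\le m$, then some $S\in\cS_m$ paints $P$.
\end{lemma}

\begin{proof}
There are $2m^4$ possible types, and each member of $\cS_m$ can be listed as a sequence of $m$ of them. Now let a directed set of at most $m$ types paint $P$. Rename its south glues injectively by elements of $[m]$, and apply the same renaming on the north sides. A north glue that is not the south glue of any type can occur only on the top boundary; rename it $0$. Treat the west and east glues likewise. The new set is directed and paints $P$.
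\end{proof}

For upper bounds we use \emph{grid circuits}. In a grid circuit of width $w$ and height $h$, every unit segment of the $w\times h$ grid is a \emph{wire} with its own finite set of possible values. A wire with just one possible value is \emph{empty}, and the wires on the west and east boundaries must be empty. Every cell has its own function, which maps the values on its west and south wires to a color and to values on its east and north wires. Each choice of values on the south boundary therefore produces a pattern, called an \emph{output}. The \emph{load} is the largest number of possible (west, south) pairs at a cell.

\begin{lemma}\label{lem:circuit}
If $P$ consists of any number of outputs of one grid circuit of width $w$, height $h$, and load at most $\lambda$, placed side by side, then $\opt(P)\le wh\lambda$.
\end{lemma}

\begin{proof}
Give the wires distinct names, except that the two boundary wires of each row share a name and a value. For each cell and each of its (west, south) pairs, create a tile type of the color that the cell computes. On each side, its glue consists of the name of the wire and the value on that wire. The south glue identifies the cell, so the west and south glues together identify the type, and the set is directed. The seed presents the empty wires on the west, and the inputs of the successive outputs on the south.
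\end{proof}

\subsection{Vertex cover with a gap}

Let $\tau(G)$ be the size of a smallest vertex cover of $G$. We use the following consequence of the PCP theorem~\cite{ALMSS} and the reductions of Papadimitriou and Yannakakis~\cite{PY}: there are constants $\Delta\ge3$ and $0<\varepsilon_0<1$ such that, given an integer $t$ and a graph $G$ of maximum degree at most $\Delta$, it is $\NP$-hard to distinguish $\tau(G)\le t$ from $\tau(G)>(1+\varepsilon_0)t$.

A set of vertices \emph{misses} an edge if it contains neither endpoint.

\begin{lemma}\label{lem:gap}
There is a constant $\gamma$, the reciprocal of a positive integer, for which the following is $\NP$-hard. Given a graph $G=(V,E)$ with $n$ edges and no isolated vertex, and an integer $1\le t\le\min(n,|V|)$, distinguish between
\begin{itemize}
\item \emph{yes-instances}, where some set of $t$ vertices misses no edge, and
\item \emph{no-instances}, where every set of at most $(1+\gamma)t$ vertices misses at least $\gamma n$ edges.
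\end{itemize}
This remains true if $n$ is required to exceed any fixed constant.
\end{lemma}

\begin{proof}
Start from the problem above and delete isolated vertices. We may assume $1\le t\le\min(n,|V|)$ and $n\le\Delta t$, since the answer is immediate otherwise. Taking disjoint copies of $G$, and multiplying $t$ accordingly, makes $n$ large. Choose $\gamma\le\varepsilon_0/(\Delta+1)$. If $\tau(G)\le t$, we have a yes-instance. Suppose $\tau(G)>(1+\varepsilon_0)t$, and let a set of at most $(1+\gamma)t$ vertices miss $u$ edges. Adding an endpoint of each of them gives a cover, so $u>(\varepsilon_0-\gamma)t\ge\gamma\Delta t\ge\gamma n$.
\end{proof}

\section{2-\pats{} is hard to approximate}\label{sec:reduction}

We define a random block, state Properties~1 and~2 as Lemmas~\ref{lem:yes} and~\ref{lem:no}, and deduce Theorem~\ref{thm:main}. Fix an instance $(G,t)$ as in Lemma~\ref{lem:gap}. We use the constants
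\[
 \eta=\gamma/8,\qquad d=16/\gamma,\qquad \kappa=d+3,\qquad \delta=\frac{\eta}{2(\kappa+1)},
\]
and the parameters
\[
 \beta=\lceil (16/\eta)\log n\rceil,\quad q=2^\beta,\quad b=\kappa\beta,\quad r=dn,\quad
 k=n^7q^\kappa,\quad m=\lfloor q^{\kappa+\eta}\rfloor .
\]
Since $\beta=O(\log n)$, we may take $n$ so large that the second of the following inequalities holds; the first holds by definition:
\begin{equation}\label{eq:large}
 q^\eta\ge n^{16},\qquad (\kappa+1)^2\beta\le\eta n .
\end{equation}
In particular, $n\ge 2d$ and $\log m\le(\kappa+1)\beta\le n/160$.

Let $\F$ be the field with $q$ elements, written as strings of $\beta$ bits. A \emph{key} is a tuple $X=(X_v)_{v\in V}$ of polynomials over $\F$ of degree less than $r$. There are $q^{r|V|}$ keys. For $A\subseteq V$ we write $X_A=(X_v)_{v\in A}$.

Fix an order on the edges and on the two endpoints of each edge. A \emph{random round} for the key $X$ is a pattern with one column for each edge $e=\{u,v\}$. To form this column, choose independently and uniformly two \emph{points} $a_{u,e},a_{v,e}\in\F$, a \emph{secret} $s_e\in\F$, and a \emph{filler} $z_e\in\F^{\kappa-4}$. The \emph{question} of the column is
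\[
 Y_e=\bigl(a_{u,e},\ a_{v,e},\ s_e+X_u(a_{u,e}),\ s_e+X_v(a_{v,e}),\ z_e\bigr)\in\F^\kappa .
\]
The lowest $b$ pixels of the column spell $Y_e$, the next $tn$ pixels are white, and the highest $\beta$ pixels spell $s_e$. We identify the round with the pair $(Y,s)$, where $Y=(Y_e)_{e\in E}$ and $s=(s_e)_{e\in E}$. The filler makes the question nearly as large as a tile type in the middle rows, so that a glue of the seed has little room for anything else.

A \emph{random block} is obtained by choosing a uniform key, and writing $tn$ white columns followed by $n^3$ independent random rounds for that key (Figure~\ref{fig:block}). Its width $w$ and height $h$ satisfy
\[
 w=tn+n^4\le2n^4,\qquad h=b+tn+\beta\le2n^2,\qquad wh\le n^7 .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\fill[lightgray] (2,0) rectangle (10,0.7);
\fill[lightgray] (2,2.7) rectangle (10,3.2);
\draw[thick] (0,0) rectangle (10,3.2);
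\foreach \x in {2,4,6,8} \draw (\x,0)--(\x,3.2);
\foreach \i in {0,1,2}
  \draw[blue,dashed,->] ({0.4+0.6*\i},0)--({0.4+0.6*\i},{2.3-0.6*\i})--(9.9,{2.3-0.6*\i});
\foreach \x in {3,5,9} {\node at (\x,0.35) {questions}; \node at (\x,2.95) {secrets};}
\node at (7,0.35) {$\cdots$}; \node at (7,2.95) {$\cdots$};
\node[below] at (1,0) {$tn$ columns};
\node[below] at (6,0) {$n^3$ rounds of $n$ columns each};
\node[right] at (10,0.35) {$b$ rows};
\node[right] at (10,1.7) {$tn$ rows};
\node[right] at (10,2.95) {$\beta$ rows};
\end{tikzpicture}
\caption{A block. Only the shaded areas contain black pixels. The dashed arrows are not part of the pattern; they show how the coefficients travel in Lemma~\ref{lem:yes}.}
\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:yes}
If $(G,t)$ is a yes-instance, then every pattern $P$ made of blocks placed side by side has $\opt(P)\le k$.
\end{lemma}

\begin{proof}
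By Lemma~\ref{lem:circuit}, it is enough to give a grid circuit of load at most $q^\kappa$ that has every block among its outputs. Fix a cover of $t$ vertices, and assign $n$ consecutive middle rows to each of them. The $r=dn$ coefficients of its polynomial are divided among these rows, $d$ to a row, with the highest degrees in the lowest row. Wires not mentioned below are empty, and cells are white unless stated otherwise.

The first $tn$ columns load the coefficients. Column $x$ receives $d$ field elements from the south, carries them up to row $b+tn-1-x$, and turns them east. The row then carries them to the last column of the block, where they are dropped. Since the rows are loaded from the top down, a column crosses only rows that are still empty. The load here is at most $q^d$.

Now consider a column for an edge $e$, and fix an endpoint $v$ of $e$ in the cover. The column receives $Y_e$ from the south. Its lowest $b$ cells pass $Y_e$ upward, each taking one bit of it as its color. Their horizontal wires are empty, so their load is $q^\kappa$. The last of them passes on only the triple
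\[
 (a,\sigma,f)=\bigl(a_{v,e},\ s_e+X_v(a_{v,e}),\ 0\bigr).
\]
A row of $v$ that carries the coefficients $c_{d-1},\dots,c_0$ replaces $f$ by $fa^d+\sum_{i<d}c_ia^i$. The other middle rows leave the triple unchanged. The load in the middle rows is $q^{d+3}=q^\kappa$. By Horner's rule, the triple leaves them with $f=X_v(a)$. The highest $\beta$ cells pass it upward and take the bits of $\sigma-f=s_e$ as their colors.
\end{proof}

The converse direction rests on the next lemma, which is proved in Section~\ref{sec:counting}.

\begin{lemma}\label{lem:no}
If $(G,t)$ is a no-instance, then each $S\in\cS_m$ paints a random block with probability at most $1/2$.
\end{lemma}

\begin{mainagain}
Approximating $2$-\pats{} within a factor $N^\delta$ is $\NP$-hard under randomized reductions, in the sense stated in the introduction.
\end{mainagain}

\begin{proof}
Given $(G,t)$, output $k$ and the pattern $P$ made of $nm$ independent random blocks placed side by side. Since $q$ and $m$ are polynomial in $n$, both the field and the pattern can be constructed in polynomial time.

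For a yes-instance, $\opt(P)\le k$ by Lemma~\ref{lem:yes}. Consider a no-instance. A tile set that paints $P$ paints each of its blocks. The blocks are independent, so by Lemma~\ref{lem:no} a fixed $S\in\cS_m$ paints $P$ with probability at most $2^{-nm}$. As $\log(2m^4)\le n-2$, Lemma~\ref{lem:normal} gives
\[
 \Pr[\opt(P)\le m]\le(2m^4)^m\,2^{-nm}\le 2^{-2m}\le 1/4 .
\]
It remains to compare $m$ with $N^\delta k$. By~\eqref{eq:large} we have $q^{\eta/2}\ge n^8$, so
\[
 N=nm\cdot wh\le n^8q^{\kappa+\eta}\le q^{\kappa+1}
 \qquad\text{and}\qquad
 \frac mk\ge\frac{q^\eta}{2n^7}\ge q^{\eta/2}\ge N^\delta .
\]
Together with Lemma~\ref{lem:gap}, this gives the reduction.

Finally, suppose there is a polynomial-time $N^\delta$-approximation. Run it on $P$, and accept if its output has size at most $m$. Yes-instances are always accepted, and no-instances are accepted with probability at most $1/4$. Thus $\NP\subseteq\mathbf{coRP}$. It follows that $\mathbf{coNP}\subseteq\mathbf{RP}\subseteq\NP$, and hence that $\NP=\mathbf{RP}=\mathbf{coRP}=\ZPP$.
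\end{proof}

\begin{example}
We illustrate one column with toy parameters and no filler. Let $\F=\{0,1,\theta,\theta+1\}$ with $\theta^2=\theta+1$, and write these elements as $00,01,10,11$. Take $X_u(x)=x+1$ and $X_v(x)=\theta x$, the points $a_{u,e}=\theta$ and $a_{v,e}=\theta+1$, and the secret $\theta$. The two polynomials evaluate to $\theta+1$ and $1$. The column shows $10\,11\,01\,11$ at the bottom and $10$ at the top. A circuit that stores $X_u$ finds the secret as $1-(\theta+1)$, and one that stores $X_v$ finds it as $(\theta+1)-1$. The colors are the same in both cases, which is why the pattern can be drawn without knowing a cover.
\end{example}

\section{Counting argument against small tile sets}\label{sec:counting}

This section proves Lemma~\ref{lem:no}. Fix a no-instance $(G,t)$ and a tile set $S\in\cS_m$. A \emph{state} is a sequence $M\in[m]^h$, thought of as the glues on the west side of a round. In Section~\ref{sub:light} we show that the questions of a round usually leave few choices for its south glues. In Sections~\ref{sub:guess} and~\ref{sub:keys} we show that, for most keys, no state can get the secrets right with so few choices. Section~\ref{sub:final} combines the rounds.

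\subsection{Questions restrict the south glues}\label{sub:light}

For a sequence of questions $Y\in(\F^\kappa)^E$, consider the pattern of width $n$ and height $b$ that spells $Y$. Let $\cZ(Y)$ be the set of all $Z\in[m]^n$ such that $S$ paints this pattern from $(M',Z)$ for some $M'\in[m]^b$. Whenever $S$ paints a round $(Y,s)$ from $(M,Z)$, restricting to the lowest $b$ rows shows that $Z\in\cZ(Y)$. It is essential that $\cZ(Y)$ depends neither on the state nor on the key.

Put $\Lambda=q^{2\eta n}=q^{\gamma n/4}$. Call $Y$, and any round with questions $Y$, \emph{light} if $|\cZ(Y)|\le\Lambda$, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:light}
A random round for a uniform key is heavy with probability at most $(2n^2+1)/q$.
\end{lemma}

\begin{proof}
Each pair $(M',Z)$ paints at most one pattern, so $\sum_Y|\cZ(Y)|\le m^{n+b}$. By~\eqref{eq:large}, the number of heavy sequences is therefore at most
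\[
 m^{n+b}/\Lambda\le q^{\kappa n+(\kappa+\eta)b-\eta n}\le q^{\kappa n-1}.
\]
The $2n$ points of the round fail to be distinct with probability at most $2n^2/q$. Condition on any choice of distinct points, and on the secrets. Each polynomial $X_v$ is evaluated at $\deg v\le n\le r$ distinct points, so the $2n$ values $X_v(a_{v,e})$ are independent and uniform. Consequently every sequence $Y$ with distinct points occurs with probability exactly $q^{-\kappa n}$. The heavy ones among them have total probability at most $1/q$.
\end{proof}

\subsection{Guessing the secrets}\label{sub:guess}

The next lemma does not involve tiles. It says that partial information about the polynomials outside a set $A$ is of little use on the edges that $A$ misses.

\begin{lemma}\label{lem:guess}
Let $A\subseteq V$ miss at least $\gamma n$ edges. Let $X$ be a random key such that $X_A$ is constant and
\[
 \Pr[X_J=x_J]\le q^{-n|J|}\qquad\text{for all }J\subseteq V\setminus A\text{ and all }x_J .
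\]
If $(Y,s)$ is a random round for $X$, then every function $\varphi$ satisfies
\[
 \Pr[\varphi(Y)=s]\le r^nq^{-\gamma n/2}.
\]
\end{lemma}

\begin{proof}
Let $I$ be the set of pairs $(v,e)$ with $v\in e$ and $v\notin A$, so that $|I|\le 2n$. For $(v,e)\in I$ put $p_{v,e}=X_v(a_{v,e})$. Collect the points, fillers, secrets, and these values in a tuple
\[
 \xi=(a,z,s,p)\in\Xi:=\F^{2n}\times\F^{(\kappa-4)n}\times\F^n\times\F^I .
\]

We first bound the collision probability of $\xi$. Let $X'$ be an independent copy of $X$, and evaluate both keys at the same uniform points. Let $J$ be the set of vertices $v\notin A$ with $X_v=X'_v$. A given set equals $J$ with probability at most $q^{-n|J|}$. Two different polynomials agree on at most $r-1$ points, and all points are chosen independently. So the probability that the two keys give the same $p$ is at most
\begin{align*}
 \sum_{J\subseteq V\setminus A}q^{-n|J|}\prod_{v\notin A\cup J}\Bigl(\frac{r-1}q\Bigr)^{\deg v}
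 &=\prod_{v\notin A}\biggl(q^{-n}+\Bigl(\frac{r-1}q\Bigr)^{\deg v}\biggr)\\
 &\le\prod_{v\notin A}\Bigl(\frac rq\Bigr)^{\deg v}=\Bigl(\frac rq\Bigr)^{|I|},
\end{align*}
where we used $1\le\deg v\le n$. Since $(a,z,s)$ is uniform and independent of $X$, it follows that
\begin{equation}\label{eq:collision}
 \sum_{\xi_0\in\Xi}\Pr[\xi=\xi_0]^2\le\frac{r^{2n}}{|\Xi|}.
\end{equation}

Because $X_A$ is constant, the formula for the questions defines $Y$ as a function on all of $\Xi$: use $p_{v,e}$ in place of $X_v(a_{v,e})$ for $v\notin A$. Let $W\subseteq\Xi$ be the set on which $\varphi(Y)=s$, and let $B$ be the set of edges missed by $A$. A vector $c\in\F^B$ acts on $\Xi$ as follows: for every $e=\{u,v\}\in B$, add $c_e$ to $s_e$ and subtract it from $p_{u,e}$ and $p_{v,e}$. Each orbit has $q^{|B|}$ elements, all with the same $Y$ and with pairwise different $s$. So each orbit meets $W$ at most once, and $|W|\le q^{-\gamma n}|\Xi|$. The Cauchy--Schwarz inequality and~\eqref{eq:collision} now give
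\[
 \Pr[\xi\in W]\le\bigl(|W|\,r^{2n}/|\Xi|\bigr)^{1/2}\le r^nq^{-\gamma n/2}.\qedhere
\]
\end{proof}

\subsection{A state serves few keys}\label{sub:keys}

For a state $M$ and a light round $U$, let $\nu(M,U)$ be the number of $Z\in[m]^n$ such that $S$ paints $U$ from $(M,Z)$. For a heavy round, let $\nu(M,U)=0$. For a key $X$ define
\[
 \omega(X,M)=\mathbb E\,[\nu(M,U)],\qquad\text{where $U$ is a random round for $X$.}
\]
We say that $M$ \emph{serves} $X$ if $\omega(X,M)>1/2$.

\begin{lemma}\label{lem:serve}
Each state serves less than a fraction $q^{-(1+\gamma/2)tr}$ of the keys.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of keys served by $M$, and suppose that $|\Omega|\ge q^{r|V|-(1+\gamma/2)tr}$. Call a set $A\subseteq V$ \emph{concentrated} if, for some $x_A$, at least a fraction $q^{-n|A|}$ of the keys in $\Omega$ have $X_A=x_A$. The empty set is concentrated. Take a largest concentrated set $A$ with a corresponding $x_A$, and let $\Omega'=\{X\in\Omega: X_A=x_A\}$. Then
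\[
 q^{r|V|-(1+\gamma/2)tr-n|A|}\le|\Omega'|\le q^{r(|V|-|A|)} .
\]
Since $n/r=\gamma/16$, this yields
\[
 |A|\le\frac{1+\gamma/2}{1-\gamma/16}\,t\le(1+\gamma)t .
\]
We have a no-instance, so $A$ misses at least $\gamma n$ edges.

Let $X$ be uniform in $\Omega'$. If some nonempty $J\subseteq V\setminus A$ and some $x_J$ had $\Pr[X_J=x_J]>q^{-n|J|}$, then $A\cup J$ would be concentrated, contrary to the choice of $A$. Thus $X$ meets the hypotheses of Lemma~\ref{lem:guess}.

For each integer $1\le i\le\Lambda$ we define a function $\varphi_i$. Given $Y$, let $Z_i$ be the $i$-th element of $\cZ(Y)$ in lexicographic order, and let $\varphi_i(Y)$ be the secrets spelled by the highest $\beta$ rows of the filling from $(M,Z_i)$. If $Z_i$ or the filling does not exist, let $\varphi_i(Y)=0$. These functions depend only on $S$ and $M$. Every $Z$ counted by $\nu(M,(Y,s))$ is some $Z_i$ with $i\le\Lambda$ and $\varphi_i(Y)=s$. Hence, by Lemma~\ref{lem:guess},
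\[
 \mathbb E_{X\in\Omega'}\,[\omega(X,M)]\le\sum_{1\le i\le\Lambda}\Pr[\varphi_i(Y)=s]
 \le\Lambda\,r^nq^{-\gamma n/2}=\bigl(r\,q^{-\gamma/4}\bigr)^n\le\frac12 ,
\]
where the last step uses $q^{\gamma/4}\ge n^{32}\ge2r$. This is a contradiction, because $M$ serves every key in $\Omega'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:no}}\label{sub:final}

Call a key \emph{good} if no state serves it. We have $(\kappa+\eta)n\le(d+4)n=(1+\gamma/4)r$. So, by~\eqref{eq:large}, the number of states is
\[
 m^h\le q^{(\kappa+\eta)(tn+(\kappa+1)\beta)}\le q^{(1+\gamma/4)tr+n}.
\]
By Lemma~\ref{lem:serve}, a uniform key fails to be good with probability at most
\[
 q^{-\gamma tr/4+n}=q^{-4tn+n}\le1/q .
\]

Fix a good key $X$. For a state $M$, let $\pi_j(M)$ be the probability that $j$ independent random rounds for $X$ are all light and that $S$ paints their concatenation from $(M,Z)$ for some $Z$. Put $\pi_0(M)=1$. To bound $\pi_j(M)$, condition on the first round $U$. There are $\nu(M,U)$ admissible choices for its south glues, and each determines the state on its east side. The remaining rounds are independent of $U$ and must be painted from one of these states. By the union bound,
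\[
 \pi_j(M)\le\omega(X,M)\,\max_{M'}\pi_{j-1}(M')\le\tfrac12\max_{M'}\pi_{j-1}(M').
\]
Therefore $\pi_j(M)\le2^{-j}$ for all $j$ and $M$.

If $S$ paints a block, then it paints the $n^3$ rounds of the block from some state. For a good key, the probability that this happens with all rounds light is at most $m^h2^{-n^3}\le1/8$, since $h\log m\le n^3/80$. Adding the probability that the key is not good, and the probability that some round is heavy (Lemma~\ref{lem:light}), we find that $S$ paints a random block with probability at most
\[
 \frac18+\frac1q+\frac{n^3(2n^2+1)}q\le\frac12 .
\]
This proves Lemma~\ref{lem:no}, and with it Theorem~\ref{thm:main}.\qed

\section{The optimal exponent from one-way functions}\label{sec:crypto}

If one-way functions exist, then so do pseudorandom functions~\cite{HILL,GGM}. That is, there is a polynomial-time computable $f\colon\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$, defined for all $n$, such that no probabilistic polynomial-time oracle algorithm distinguishes $f(K,\cdot)$, for uniform $K$, from a uniformly random function with non-negligible advantage. By the usual hybrid argument, the following holds for all polynomials $R=R(n)$ and $\ell=\ell(n)$. The table $\bigl(f(K_j,i)\bigr)_{j\in[R],\,i\in[\ell]}$, with independent uniform $K_j$ and with $i$ written in binary, cannot be distinguished in polynomial time from a table of uniform bits.

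\begin{cryptoagain}
If one-way functions exist, then for no $\varepsilon>0$ does $2$-\pats{} have a polynomial-time $N^{1-\varepsilon}$-approximation.
\end{cryptoagain}

\begin{proof}
Choose a polynomial $g=g(n)$ such that each map $K\mapsto f(K,i)$ has a Boolean circuit with exactly $g$ gates of fan-in at most two, listed in topological order and ending with the output gate. Fix an integer $c\ge3/\varepsilon$. In this proof we set
\[
 w=n+g,\qquad \ell=nw,\qquad h=\ell g,\qquad R=(wh)^c .
\]
A table $(y_{j,i})_{j\in[R],\,i\in[\ell]}$ of bits defines a pattern $P$ as follows. Place $R$ rectangles of width $w$ and height $h$ side by side, and cut each into $\ell$ horizontal bands of $g$ rows. Give the north-east pixel of band $i$ in rectangle $j$ the color $y_{j,i}$, and make all other pixels white. Then $N=(wh)^{c+1}$.

If $y_{j,i}=f(K_j,i)$, then all the rectangles are outputs of one grid circuit of load at most $8$. Each of its columns carries one bit. The first $n$ columns carry $K_j$, and the others hold the values of the gates. In band $i$, row $x$ evaluates gate $x$ of the circuit for $f(\cdot,i)$: it picks up the arguments from their columns, carries them east, and overwrites column $n+x$ with the result. The last cell of the band takes the result as its color. By Lemma~\ref{lem:circuit}, $\opt(P)\le8wh$. For large $n$, an $N^{1-\varepsilon}$-approximation therefore returns a system of size at most
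\[
 8wh\cdot(wh)^{(c+1)(1-\varepsilon)}\le8(wh)^{c-1}\le R .
\]

If the table is uniform, then $P$ is uniform among $2^{R\ell}=2^{Rwn}$ patterns. A tile set and its boundary glues determine the pattern. So, by Lemma~\ref{lem:normal}, the number of patterns of these dimensions with $\opt(P)\le R$ is at most
\[
 (2R^4)^R\,R^{Rw+h}=2^{O(Rw\log n)} .
\]
Hence $\opt(P)>R$ with probability $1-o(1)$. Comparing the size of the returned system with $R$ would distinguish the two kinds of tables in polynomial time, a contradiction.
\end{proof}

We leave open whether the factor $N^{1-\varepsilon}$ is $\NP$-hard, and whether the reduction of Theorem~\ref{thm:main} can be made deterministic.

\end{document}
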